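\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\title{Undecidability and non-coherence for $n$-hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra of global dimension $n$ is $n$-hereditary when its higher preprojective and preinjective modules have extensions only in degrees divisible by $n$. We show that this property is undecidable for every $n\geq 2$ and every computable field, and over the rationals even for a fixed quiver. The same holds for the Calabi-Yau property of a cubic potential. We also construct a $2$-representation infinite algebra whose preprojective algebra is not coherent, and a non-coherent Artin-Schelter regular algebra of dimension three. This settles the remaining case of the coherence conjectures of Minamoto and Bondal.
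\end{abstract}

\maketitle

\section{Introduction}

In Iyama's higher Auslander-Reiten theory \cite{I1,I2} the role of a module category is played by an $n$-cluster tilting subcategory. The intrinsic structure of such subcategories is described by the $n$-abelian and $n$-exact categories of Jasso \cite{J}. The best behaved subcategories $\mathcal M$ are those which satisfy the following \emph{$n\mathbb Z$ condition}.
\begin{itemize}
\item $\Ext^j(\mathcal M,\mathcal M)=0$ for all $j\notin n\mathbb Z$.
\end{itemize}
Ebrahimi and Nasr-Isfahani \cite{EN} proved that for an $n$-cluster tilting subcategory this condition amounts to the existence of long exact sequences. This led them to the notions of $n\mathbb Z$-abelian and $n\mathbb Z$-exact category.

One would like to know which algebras give rise to the $n\mathbb Z$ condition. The basic case is that of an algebra $\Lambda$ of global dimension $n$. Every $n$-cluster tilting subcategory of $\modd\Lambda$ contains
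\[
\mathcal M_\Lambda=\add\{\tau_n^{-i}\Lambda,\ \tau_n^{i}D\Lambda\mid i\geq 0\},
\]
and $\mathcal M_\Lambda$ satisfies the $n\mathbb Z$ condition precisely when $\Lambda$ is $n$-hereditary in the sense of Herschend, Iyama and Oppermann \cite{HIO}. A connected $n$-hereditary algebra is either $n$-representation finite or $n$-representation infinite. In the first case $\mathcal M_\Lambda$ is an $n\mathbb Z$-abelian category. Algebras of the second kind are among the main sources of $n$-exact categories, see the introduction of \cite{Kv}.

For $n=1$ both classes can be recognised from the quiver, by Gabriel's theorem. Our first result shows that for $n\geq 2$ there is no effective description of the second class. The definitions are recalled in Section 2.

\begin{theorem}\label{1.1}
Let $n\geq 2$, let $T$ be a Turing machine, and let $S$ be the set of integers $M\geq 0$ such that $T$ halts on the input $1^M$. One can compute from $T$ a quiver and a set of relations with coefficients in $\mathbb Z[s,t]$ which have the following property. For every field $k$ and all $s,t\in k$, the resulting algebra $\Lambda=\Lambda_{s,t}$ has global dimension $n$, its Cartan matrix is independent of $k$, $s$ and $t$, and the following conditions are equivalent.
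\begin{itemize}
\item[(1)] $\mathcal M_\Lambda$ satisfies the $n\mathbb Z$ condition.
\item[(2)] $\Lambda$ is $n$-hereditary.
\item[(3)] $\Lambda$ is $n$-representation infinite.
\item[(4)] $st^M\neq 1$ for all $M\in S$.
\end{itemize}
For $n=2$ the quiver has three vertices.
\end{theorem}

\begin{corollary}\label{1.2}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] Over any computable field, no algorithm decides whether a given algebra of global dimension $n$ is $n$-hereditary, or whether it is $n$-representation infinite.
\item[(2)] Over $\mathbb Q$ these problems are undecidable already for the members of one family of algebras with a fixed quiver and a fixed Cartan matrix.
\item[(3)] There is a one-parameter family of algebras of global dimension $n$ whose member with parameter $t$ is $n$-hereditary if and only if $t$ is not a root of unity. Thus the property is not constructible in families.
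\end{itemize}
\end{corollary}

In contrast, $n$-representation finiteness is decidable among algebras of global dimension at most $n$ (Proposition \ref{4.4}). We do not address the existence of $n$-cluster tilting modules over algebras of larger global dimension.

Theorem \ref{1.1} rests on the following construction. It places every quadratic algebra of global dimension two inside a Calabi-Yau algebra. Here $J(w)$ is the Jacobian algebra of a cubic potential $w$, and $\Lambda(w)$ is the associated algebra with three vertices.

\begin{theorem}\label{1.3}
Let $B$ be a quadratic algebra with $m$ generators and $r$ linearly independent relations. There is an explicit cubic potential $w$ in $2m+r+5$ variables for which the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\gldim B\leq 2$.
\item[(2)] $J(w)$ is Artin-Schelter regular of dimension three.
\item[(3)] $J(w)$ is $3$-Calabi-Yau.
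\item[(4)] $\Lambda(w)$ is $2$-hereditary.
\item[(5)] $\Lambda(w)$ is $2$-representation infinite.
\end{itemize}
When they hold, $J(w)$ is Koszul, $B$ is a retract of $J(w)$, and $J(w)$ is a free left $B$-module.
\end{theorem}

The potential is that of Keller's Calabi-Yau completion \cite{K}, applied to a small enlargement of $B$. The enlargement is what forces the completion to be concentrated in degree zero. Anick \cite{A2} used Diophantine equations to prove undecidability results for Hilbert series and global dimension of graded algebras, and the idea of encoding an undecidable problem in condition (1) is his. We use a direct simulation of Turing machines, which works in every characteristic and gives the parameters $s$ and $t$.

Our last result concerns coherence. If the preprojective algebra $\Pi$ of an $n$-representation infinite algebra $\Lambda$ is graded coherent, then $\Lambda$ is derived equivalent to a noncommutative projective scheme \cite{M}. Minamoto conjectured that $\Pi$ is always graded coherent, and the question is also treated in \cite[Section 4]{HIO}. Bondal made the same conjecture for Artin-Schelter regular algebras. Both statements are true in global dimension two. G\'elinas \cite{G} disproved them in every global dimension at least four, and conjectured that they hold in global dimension three. We show that they fail there too.

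\begin{theorem}\label{1.4}
Let $k$ be any field, and let $J$ be the algebra with eight generators $x_i,y_j,z_{ij}$ and eight relations
\[
[x_i,y_j],\qquad [y_1,z_{i1}]+[y_2,z_{i2}],\qquad [x_1,z_{1j}]+[x_2,z_{2j}]\qquad (i,j\in\{1,2\}).
\]
Then $J$ is Koszul, $3$-Calabi-Yau and Artin-Schelter regular, and it is not graded coherent on either side. The associated algebra with three vertices is $2$-representation infinite, and its preprojective algebra is not graded coherent on either side.
\end{theorem}

The source of non-coherence is the tensor product of two free algebras. Its bad behaviour is well known, see Roos \cite{R}. On the Koszul dual side, our passage from this algebra to $J$ is a trivial extension, a device used for Gorenstein rings in \cite{MSS}.

In Section 2 we collect the facts that we need about $n$-hereditary algebras and potentials. Section 3 contains the proof of Theorem \ref{1.3}. In Section 4 we encode Turing machines in quadratic algebras and deduce Theorem \ref{1.1} and Corollary \ref{1.2}. Theorem \ref{1.4} is proved in Section 5.

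\subsection{Notation}
We fix a field $k$ and an integer $n\geq 2$, and put $D=\Hom_k(-,k)$. Modules are right modules unless we say otherwise, and unadorned tensor products are over $k$. The word \emph{degree} refers to the cohomological grading and the word \emph{weight} to the internal grading. The input of an algorithm is a finite presentation by a quiver and relations.

\section{Preliminaries}

In this section we recall $n$-hereditary algebras, cubic potentials and their Ginzburg algebras. More details can be found in \cite{HIO,K}.

\subsection{$n$-hereditary algebras}
Let $\Lambda$ be a finite dimensional algebra with $\gldim\Lambda\leq n$. The functor $\nu_n=-\otimes^{\mathbf L}_\Lambda D\Lambda[-n]$ is an autoequivalence of $D^b(\modd\Lambda)$. The functors $\tau_n$ and $\tau_n^{-1}$ on $\modd\Lambda$ are $H^0\circ\nu_n$ and $H^0\circ\nu_n^{-1}$. For a module $X$ we have $H^j(\nu_n^{-1}X)=\Ext^{n+j}_\Lambda(D\Lambda,X)$, and Serre duality gives
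\begin{equation}\label{serre}
H^j(\nu_n^{i+1}\Lambda)\cong DH^{n-j}(\nu_n^{-i}\Lambda).
\end{equation}

\begin{definition}[\cite{HIO}]
The algebra $\Lambda$ is
\begin{itemize}
\item[(i)] \emph{$n$-hereditary} if $H^j(\nu_n^i\Lambda)=0$ for all $i\in\mathbb Z$ and $j\notin n\mathbb Z$;
\item[(ii)] \emph{$n$-representation infinite} if $\nu_n^{-i}\Lambda$ is a module for all $i\geq 0$;
\item[(iii)] \emph{$n$-representation finite} if it has an $n$-cluster tilting module.
\end{itemize}
Its \emph{preprojective algebra} is $\Pi=\bigoplus_{i\geq0}H^0(\nu_n^{-i}\Lambda)$, graded by $i$.
\end{definition}

By \eqref{serre} it is enough to check (i) for $i\leq 0$. A connected algebra satisfies (i) if and only if it satisfies (ii) or (iii) \cite[Theorem 3.4]{HIO}. In case (iii) we have $\tau_n^{-i}\Lambda=0$ for large $i$ \cite{I3}. The next lemma is essentially contained in \cite[Section 3]{HIO}.

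\begin{lemma}\label{2.2}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\Lambda$ is $n$-hereditary.
\item[(2)] $\mathcal M_\Lambda$ satisfies the $n\mathbb Z$ condition.
\item[(3)] $\Ext^j_\Lambda(D\Lambda,\tau_n^{-i}\Lambda)=0$ for all $i\geq0$ and $0<j<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\gldim\Lambda\leq n$, a bounded complex with cohomology only in degrees in $n\mathbb Z$ is the direct sum of its shifted cohomology modules.

Assume (1). Then $\tau_n^{-i}\Lambda=H^0(\nu_n^{-i}\Lambda)$ is a summand of $\nu_n^{-i}\Lambda$, and $\tau_n^iD\Lambda=H^0(\nu_n^iD\Lambda)$ is a summand of $\nu_n^{i+1}\Lambda[n]$. As $\Hom(\nu_n^a\Lambda,\nu_n^b\Lambda[j])=H^j(\nu_n^{b-a}\Lambda)$, we obtain (2). Clearly (2) implies (3).

Assume (3), and let $X$ be a summand of some $\tau_n^{-i}\Lambda$. Apply $\Hom_\Lambda(D\Lambda,-)$ to an injective resolution of $X$. This gives an exact sequence
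\[
0\to P\to P^0\to\cdots\to P^n\to\tau_n^{-1}X\to0
\]
in which all $P^j$ are projective. The $n$th syzygy $P^0/P$ is projective, and hence so is $P$. Therefore
\begin{equation}\label{split}
\nu_n^{-1}X\cong\tau_n^{-1}X\oplus P[n].
\end{equation}
By induction on $i$, the complex $\nu_n^{-i}\Lambda$ has cohomology only in degrees in $n\mathbb Z$.
\end{proof}

\subsection{Quadratic algebras and potentials}
Let $B=T(V)/(R)$ be a quadratic algebra, where $V$ is finite dimensional and $R\subseteq V\otimes V$. The minimal resolution of $k$ begins with the exact sequence
\begin{equation}\label{res}
R\otimes B\overset{\delta_B}{\longrightarrow}V\otimes B\longrightarrow B\longrightarrow k\longrightarrow0,
\end{equation}
where $\delta_B$ multiplies the second letter of a relation into $B$. Thus $\gldim B\leq2$ if and only if $\delta_B$ is injective.

A connected graded algebra $J$ is \emph{Artin-Schelter regular of dimension three} if $\gldim J=3$ and $\Ext^*_J(k,J)$ is one-dimensional and lies in degree three. As in the conjectures above, no growth condition is imposed. We use \emph{$3$-Calabi-Yau} in the bimodule sense of \cite{Gi}. A graded algebra is \emph{graded right coherent} if every finitely generated graded right ideal is finitely presented.

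\begin{definition}
A \emph{cubic potential} in the variables $z_1,\ldots,z_N$ is a tensor $w=\sum w_{abc}z_az_bz_c$ with $w_{abc}=w_{bca}$, such that the elements $\partial_aw=\sum_{b,c}w_{abc}z_bz_c$ are linearly independent. We attach three algebras to it.
\begin{itemize}
\item[(i)] The \emph{Jacobian algebra} is $J(w)=k\langle z_1,\ldots,z_N\rangle/(\partial_1w,\ldots,\partial_Nw)$.
\item[(ii)] The \emph{Ginzburg algebra} $G(w)$ is the free dg algebra on generators $z_a$, $z_a^*$ and $\omega$ of degrees $0,-1,-2$ and weights $1,2,3$, with
\[
dz_a=0,\qquad dz_a^*=\partial_aw,\qquad d\omega=\sum_a(z_az_a^*-z_a^*z_a).
\]
\item[(iii)] The algebra $\Lambda(w)$ has vertices $0,1,2$, arrows $z_1,\ldots,z_N$ from $0$ to $1$ and again from $1$ to $2$, and relations $\partial_1w,\ldots,\partial_Nw$.
\end{itemize}
\end{definition}

The algebra $\Lambda(w)$ has global dimension two, and its Cartan matrix depends only on $N$. We use the following results of Keller and Van den Bergh.

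\begin{theorem}[{\cite[Section 6 and Appendix]{K}}]\label{2.4}
\begin{itemize}
\item[(1)] Ginzburg dg algebras are $3$-Calabi-Yau.
\item[(2)] Let $\Lambda$ be an algebra of global dimension two, given by a quiver and a minimal set of relations $\rho$. Add an arrow $\rho^\vee$ in the opposite direction for each $\rho$, and consider the potential $\sum\rho^\vee\rho$. The Ginzburg dg algebra of this quiver with potential is quasi-isomorphic to the derived preprojective algebra $\bigoplus_{i\geq0}\nu_2^{-i}\Lambda$. The grading of $\Pi$ counts the new arrows.
\end{itemize}
\end{theorem}

For $\Lambda=\Lambda(w)$ the new arrows are $z_1,\ldots,z_N$ from $2$ to $0$. Since $w$ is cyclically invariant, the dg algebra in (2) is the threefold cover of $G(w)$ in which a generator of weight $e$ goes from $v$ to $v+e$, for each $v\in\mathbb Z/3$. Hence
\begin{equation}\label{cover}
\bigoplus_{i\geq0}H^j(\nu_2^{-i}\Lambda(w))\cong H^j(G(w))^{3},\qquad
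\Pi_i=\big(J(w)_{3i+v'-v}\big)_{0\leq v,v'\leq2}.
\end{equation}

The last lemma of this section is a standard fact about Shafarevich complexes, compare \cite{A1}.

\begin{lemma}\label{2.5}
Let $G=T(U)$ be a free dg algebra on finitely many generators of positive weight and non-positive degree. Assume that $d$ preserves weights and sends generators to combinations of words of length at least two. Let $G_+$ be the augmentation ideal, and put $H=H^0(G)$ and $K=G_+\otimes_GH=U\otimes H$.

If $H^{<0}(G)$ vanishes in all weights smaller than $e$, then $G_+\to K$ is a quasi-isomorphism in weight $e$. Consequently $H^{<0}(G)=0$ if and only if $H^{<0}(K)=0$. Moreover, in the lowest weight in which one of them is non-zero, the two are isomorphic.
\end{lemma}

\begin{proof}
Filter $G_+=U\otimes G$ and $K$ by the weight of the first letter. The associated graded map is the tensor product of $U$, with zero differential, and the map $G\to H$. In weight $e$ it involves only the components of $G$ of weight smaller than $e$, so it is a quasi-isomorphism. The other statements follow by induction on the weight.
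\end{proof}

\section{Calabi-Yau algebras from quadratic algebras}

In this section we prove Theorem \ref{1.3}. We first treat quadratic algebras which satisfy a depth condition. Then we show that this condition can always be achieved by adding generators and two relations.

Let $B$ have generators $v_1,\ldots,v_m$ and linearly independent relations $r_j=\sum_{a,b}c^j_{ab}v_av_b$. Call a family $(u_a)\in B^m$ a \emph{cocycle} if $\sum_{a,b}c^j_{ab}v_au_b=0$ for all $j$. Consider the following condition.
\begin{itemize}
\item[(D)] Every cocycle is of the form $(v_au)_a$ for a unique $u\in B$.
\end{itemize}
It says that $\Ext^0_B(k,B)=\Ext^1_B(k,B)=0$ for the left module $k$. Choose a new variable $e_j$ for each relation and put
\[
w_B=\sum_{j,a,b}c^j_{ab}\,(e_jv_av_b+v_be_jv_a+v_av_be_j).
\]
This tensor is cyclically invariant, and
\begin{equation}\label{der}
\partial_{e_j}w_B=r_j,\qquad
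\partial_{v_a}w_B=\sum_{j,b}\big(c^j_{ba}e_jv_b+c^j_{ab}v_be_j\big).
\end{equation}

\begin{proposition}\label{3.1}
Assume that $B$ satisfies {\rm(D)}. Then $w=w_B$ is a cubic potential, and all assertions of Theorem \ref{1.3} hold for it. Conditions {\rm(1)--(5)} of that theorem are also equivalent to each of the following.
\begin{itemize}
\item[(6)] $H^{<0}(G(w))=0$.
\item[(7)] $H^{-1}(G(w))=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $G=G(w)$ and $J=J(w)$. Give $v_a$ and $e_j^*$ \emph{height} $0$, and give $e_j$, $v_a^*$ and $\omega$ height $1$. The differential preserves heights. The height zero part of $G$ is $\widetilde B=k\langle v_a,e_j^*\rangle$ with $de_j^*=r_j$. The height zero part of $J$ is $B$, so $B$ is a retract of $J$.

The $r_j$ are linearly independent and have height $0$, while the $\partial_{v_a}w$ have height $1$. Suppose that $\sum\lambda_a\partial_{v_a}w=0$ with $\lambda_a\in k$. The words beginning with $e_j$ in \eqref{der} show that $(\lambda_a)$ is a cocycle. It has weight zero, so it vanishes by (D). Thus $w$ is a cubic potential.

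For $\widetilde B$, the complex $K$ of Lemma \ref{2.5} is $\delta_B:R\otimes B\to V\otimes B$. Hence $\widetilde B\to B$ is a quasi-isomorphism if $\gldim B\leq2$, and $H^{-1}(\widetilde B)\neq0$ otherwise. Since $\widetilde B$ is a direct summand of the complex $G$, this proves $(7)\Rightarrow(1)$.

$(1)\Rightarrow(6)$. Let $U$ be the span of the generators of height $1$. The height $\ell$ part of $G$ is $\widetilde B\otimes(U\otimes\widetilde B)^{\otimes\ell}$. Let $\overline G$ be the quotient of $G$ by the dg ideal generated by the $e_j^*$ and the $r_j$. Its height $\ell$ part is $B\otimes(U\otimes B)^{\otimes\ell}$. Filter both complexes by the sum of the degrees of the letters from $U$. On the associated graded complexes only the differential of $\widetilde B$ remains. So $G\to\overline G$ is a quasi-isomorphism.

Let $\Theta=B\otimes U\otimes B$ be the height one part of $\overline G$. The height $\ell$ part is then the $\ell$th tensor power of $\Theta$ over $B$. By \eqref{der}, the differential of $k\otimes_B\Theta=U\otimes B$ is
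\[
\omega\otimes u\longmapsto-\sum_av_a^*\otimes v_au,\qquad
\sum_av_a^*\otimes u_a\longmapsto\sum_je_j\otimes\sum_{a,b}c^j_{ba}v_bu_a.
\]
Thus (D) says exactly that $k\otimes_B\Theta$ has cohomology only in degree zero.

Now $\Theta$ is a bounded complex of graded free left $B$-modules, finite dimensional in each weight and with weights bounded below. It is therefore homotopy equivalent to a minimal complex, whose terms are the modules $B\otimes H^i(k\otimes_B\Theta)$. So, as a complex of left modules, $\Theta$ is homotopy equivalent to a free module in degree zero. Suppose that the $(\ell-1)$th tensor power is homotopy equivalent to a free left module $F$ in degree zero. Then the $\ell$th power is homotopy equivalent to $\Theta\otimes_BF$, a direct sum of copies of $\Theta$. By induction, every tensor power is homotopy equivalent to a free left module in degree zero. This proves (6), and also shows that $J$ is a free left $B$-module.

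The implications $(6)\Rightarrow(5)\Rightarrow(4)\Rightarrow(7)$ follow from \eqref{cover} and the definitions. The implication $(6)\Rightarrow(3)$ follows from Theorem \ref{2.4}(1).

$(6)\Rightarrow(2)$. Rename all the variables of $w$ as $z_1,\ldots,z_N$. By Lemma \ref{2.5}, the right module $k$ has the linear resolution
\[
0\to J\overset{(z_a)}{\longrightarrow}J^N\overset{A}{\longrightarrow}J^N\overset{(z_b)}{\longrightarrow}J\to k\to0,
\qquad A_{ba}=\sum_cw_{abc}z_c.
\]
So $J$ is Koszul of global dimension three. The left-handed version of Lemma \ref{2.5} gives a resolution of the left module $k$. As $w_{abc}=w_{bca}$, it is the $J$-dual of the one above. This proves (2).

Finally, each of (2) and (3) implies that $\Tor_3^J(k,k)$ is one-dimensional. Let $Z$ and $R_J$ be the spaces of generators and relations of $J$. The weight three part of $\Tor_3^J(k,k)$ is $(Z\otimes R_J)\cap(R_J\otimes Z)$. It contains the non-zero element $w$, which has height one. Hence the height zero part of $\Tor^J_3(k,k)$ vanishes. The bar complex shows that this part is $\Tor^B_3(k,k)$, and (1) follows.
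\end{proof}

Now let $B$ be an arbitrary quadratic algebra with generators $v_1,\ldots,v_m$. We define $B^+$ by adding generators $f_1,\ldots,f_m,h,p,p'$ and the two relations
\[
\rho=ph+hp+\sum_af_av_a,\qquad \rho'=p'h+hp'+\sum_af_af_a.
\]

\begin{lemma}\label{3.2}
The algebra $B^+$ satisfies {\rm(D)}. It has $B$ as a retract and is a free left $B$-module. Moreover, $\gldim B^+\leq2$ if and only if $\gldim B\leq2$.
\end{lemma}

\begin{proof}
Sending the new generators to zero gives a retraction. Order words by length and then lexicographically, with $p$ and $p'$ as the largest letters. The leading words of $\rho$ and $\rho'$ are $ph$ and $p'h$. They overlap neither each other, nor themselves, nor any word in the $v_a$. By the diamond lemma \cite{B}, a Gr\"obner basis for $B$ together with $\rho$ and $\rho'$ is a Gr\"obner basis for $B^+$.

This has two consequences. First, $B^+$ is a free left $B$-module, with basis the normal words which do not begin with any $v_a$. Second, left multiplication by $h$ is injective, because no leading word begins with $h$.

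Let $W$ be the span of the new generators. The map $\delta_{B^+}$ is the direct sum of $\delta_B\otimes_BB^+$ and a map
\[
\delta':(k\rho\oplus k\rho')\otimes B^+\longrightarrow W\otimes B^+ .
\]
The components of $\delta'(\rho\otimes u+\rho'\otimes u')$ at $p$ and $p'$ are $hu$ and $hu'$. So $\delta'$ is injective, and $\delta_{B^+}$ is injective if and only if $\delta_B$ is.

It remains to prove (D). Let $(u_z)$ be a cocycle, indexed by the generators $z$ of $B^+$. The cocycle condition for $\rho$ says that
\[
p\otimes u_h+h\otimes u_p+\sum_af_a\otimes u_{v_a}
\]
is killed by the multiplication map. By \eqref{res}, this element equals $\delta'(\rho\otimes u+\rho'\otimes u')$ for some $u$ and $u'$. Its component at $p'$ gives $hu'=0$, so $u'=0$. Hence
\[
u_h=hu,\qquad u_p=pu,\qquad u_{v_a}=v_au .
\]
In the same way, the condition for $\rho'$ gives an element $\bar u$ with
\[
u_h=h\bar u,\qquad u_{p'}=p'\bar u,\qquad u_{f_a}=f_a\bar u .
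\]
Since left multiplication by $h$ is injective, $u=\bar u$, and this element is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
The algebra $B^+$ has $2m+3$ generators and $r+2$ linearly independent relations. Put $w=w_{B^+}$, and combine Lemma \ref{3.2} with Proposition \ref{3.1}.
\end{proof}

\section{Machines and the $n\mathbb Z$ condition}

In this section we attach a quadratic algebra to a machine with two stacks, and show that its global dimension detects periodic computations. We then prove Theorem \ref{1.1}.

Let $X$ and $Y$ be disjoint finite non-empty alphabets, and put $C=k\langle X\rangle\otimes k\langle Y\rangle$. This is the quadratic algebra with relations $xy-yx$ for $x\in X$ and $y\in Y$. Its monomials are pairs of words, which we think of as two stacks.

\begin{definition}
A \emph{machine} consists of a finite set of states $Q=Q_X\sqcup Q_Y$ and a finite set of \emph{instructions}
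\[
qz\overset{\lambda}{\longrightarrow}q'z'\qquad(q,q'\in Q,\ \ z,z'\in X\cup Y,\ \ \lambda\in k).
\]
We require that $z\in X$ if $q\in Q_X$, that $z\in Y$ if $q\in Q_Y$, and that distinct instructions have distinct left-hand sides.

A \emph{configuration} is an expression $qu$, where $q\in Q$ and $u$ is a monomial of $C$. The above instruction sends each configuration $qzu$ to $q'z'u$, with \emph{multiplier} $\lambda$. Thus a configuration has at most one successor. A \emph{cycle} is a periodic orbit, and its multiplier is the product of the multipliers along one period.
\end{definition}

\begin{lemma}\label{4.2}
Consider a machine in which no configuration $qz$, with $z$ a single letter, lies on a cycle. Let $B$ be the algebra with generators $X\cup Y\cup Q$, the relations of $C$, and one relation $qz-\lambda q'z'$ for each instruction. These relations are linearly independent, and $\gldim B\leq2$ if and only if no cycle has multiplier $1$.
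\end{lemma}

\begin{proof}
Let $E$ be the vector space with the instructions as basis. Let $\phi:E\otimes C\to kQ\otimes C$ be the map of right $C$-modules which sends an instruction to its relation. The configurations form a basis of $kQ\otimes C$. We may identify $E\otimes C$ with the span of those configurations which have a successor. Then $\phi(\gamma)=\gamma-\lambda_\gamma\gamma'$, where $\gamma'$ is the successor of $\gamma$ and $\lambda_\gamma$ is the multiplier.

Let $\sum\mu_\gamma\gamma$ be a non-zero element of $\Ker\phi$, and let $\Omega$ be its support. Each element of $\Omega$ is the successor of an element of $\Omega$. As $\Omega$ is finite, the successor map permutes it, and $\mu_{\gamma'}=\lambda_\gamma\mu_\gamma$ on $\Omega$. So $\Omega$ is a union of cycles of multiplier $1$. Conversely, such a cycle supports a non-zero element of $\Ker\phi$. In particular $\phi$ is injective on $E\otimes1$, so the relations are linearly independent.

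Let $L$ be the cokernel of $\phi$. Then $B$ is the tensor algebra over $C$ of the bimodule $C\otimes L$. Hence $B=\bigoplus_{\ell\geq0}C\otimes L^{\otimes\ell}$ is a non-zero free left $C$-module. The map $\delta_B$ is the direct sum of $\delta_C\otimes_CB$ and $\phi\otimes_CB$. Since $\gldim C=2$, the first summand is injective. Therefore $\delta_B$ is injective if and only if $\phi$ is.
\end{proof}

\begin{proposition}\label{4.3}
Let $T$ and $S$ be as in Theorem \ref{1.1}. One can compute a machine, with multipliers among the symbols $1$, $s$ and $t$, whose cycles have precisely the multipliers $st^M$ with $M\in S$. Every configuration on a cycle has at least two letters.
\end{proposition}

\begin{proof}
We may assume that $T$ is deterministic and has one tape with cells $1,2,\ldots$, and that its head starts on cell $1$ and never leaves the tape. Encode its state at time $i$ by the infinite word $c^i=c^i_1c^i_2\cdots$ of tape symbols, in which the scanned symbol is replaced by the pair formed by the internal state and that symbol. Such a pair is a \emph{halting letter} if the internal state is a halting state. After halting, the word stays constant.

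Let $\Delta$ consist of all these letters and one new letter $\dagger$, and put $c^i_0=\dagger$. There is a function $F:\Delta^3\to\Delta$, independent of the input, such that
\[
c^{i+1}_j=F(c^i_{j-1},c^i_j,c^i_{j+1})\quad(j\geq1),\qquad F(d,\dagger,d')=\dagger\quad(d,d'\in\Delta).
\]

Put $\Sigma=\{0,1\}\times\Delta$. A word of length $L$ over $\Sigma$ is a pair $(b,c)\in\{0,1\}^L\times\Delta^L$. Let $M(b)$ be the length of the initial run of $1$'s in $b$. We use two operations on such words. Both leave $b$ unchanged.
\begin{itemize}
\item \emph{Step} replaces $c_j$ by $F(c_{j-2},c_{j-1},c_j)$ for $1\leq j\leq L$, where $c_{-1}=c_0=\dagger$.
\item \emph{Reset} replaces $c$ by $c^0_1\cdots c^0_L$, the beginning of the initial word of $T$ for the input $1^{M(b)}$.
\end{itemize}
If $c$ begins with $i<L$ letters $\dagger$, then after a Step it begins with at least $i+1$ of them. A Reset followed by $i\leq L$ Steps produces the word
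\begin{equation}\label{run}
\dagger^{\,i}\,c^i_1\cdots c^i_{L-i}
\end{equation}
belonging to the computation of $T$ on the input $1^{M(b)}$.

Both operations can be performed letter by letter, from left to right, by a finite automaton. For Step, the automaton remembers the last two letters of $c$ that it has read. For Reset, it remembers whether it is at the first letter, inside the initial run of $1$'s of $b$, or beyond that run.

Let $X$ and $Y$ consist of letters $x_\sigma$ and $y_\sigma$ for $\sigma\in\Sigma\cup\{\#\}$. The two stacks represent the parts of a tape to the left and to the right of a head, and $\#$ is a marker. Let $Q_Y$ be the disjoint union of the state sets of the two automata, with initial states $q_{\rm step}$ and $q_{\rm reset}$. Let $Q_X=\{o_0,o_1,o_2\}$. For $\sigma=(\beta,d)\in\Sigma$, put $\epsilon(\sigma)=0$ if $d=\dagger$, put $\epsilon(\sigma)=2$ if $d$ is a halting letter, and put $\epsilon(\sigma)=1$ otherwise. The instructions are the following.
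\begin{itemize}
\item[(i)] $qy_\sigma\to q'x_{\sigma'}$, whenever one of the automata in state $q$ reads $\sigma\in\Sigma$, writes $\sigma'$ and passes to $q'$.
\item[(ii)] $qy_\#\to o_0y_\#$, for all $q\in Q_Y$.
\item[(iii)] $o_ix_\sigma\to o_{\max(i,\epsilon(\sigma))}y_\sigma$, for all $i$ and all $\sigma\in\Sigma$.
\item[(iv)] $o_1x_\#\to q_{\rm step}x_\#$ and $o_2x_\#\to q_{\rm reset}x_\#$.
\end{itemize}
The last instruction has multiplier $s$. The instructions of type (i) in which the Reset automaton reads a letter of the initial run of $1$'s have multiplier $t$. All other multipliers are $1$. There is no instruction for $o_0x_\#$.

Instructions of type (i) shorten the right stack, and those of type (iii) shorten the left stack. So every cycle contains turns of types (ii) and (iv), and they alternate. Markers are never created, erased or crossed. Hence on a cycle the head sweeps back and forth between two fixed markers, which enclose a word $(b,c)$ of fixed length $L$. In particular there are at least two letters.

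A sweep to the left does not change the word. After it, the machine performs a Reset if $c$ contains a halting letter, stops if $c=\dagger^L$, and performs a Step otherwise. A Reset has total multiplier $st^{M(b)}$, and a Step has multiplier $1$.

After $L$ consecutive Steps we have $c=\dagger^L$, so every cycle contains a Reset. The configuration at the end of a Reset is determined by $b$ and by the tape outside the markers, and these do not change. Hence one period contains exactly one Reset, and the multiplier of the cycle is $st^{M(b)}$. The next Reset is reached only if one of the words \eqref{run} contains a halting letter. Thus $M(b)\in S$.

Conversely, suppose that $T$ halts on $1^M$ at time $i$. Take $L>M+2i+1$ and $b=1^M0^{L-M}$. At time $i$ the head of $T$ is on one of the first $i+1$ cells, so the word \eqref{run} contains the halting letter. The machine therefore repeats a Reset followed by $i$ Steps. This is a cycle of multiplier $st^M$.
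\end{proof}

We can now prove the first result of the introduction.

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $B$ be the quadratic algebra which Lemma \ref{4.2} attaches to the machine of Proposition \ref{4.3}. Then $\gldim B\leq2$ if and only if (4) holds. Put $w=w_{B^+}$. The coefficients of $w$ are polynomials in $s$ and $t$ over $\mathbb Z$. The number of its variables does not depend on $k$, $s$ or $t$.

Let $A$ be the Kronecker algebra, and put
\[
\Lambda=\Lambda(w)\otimes A^{\otimes(n-2)}.
\]
This algebra has global dimension $n$, and its Cartan matrix is independent of $k$, $s$ and $t$. For $i\geq0$ we have
\[
\nu_n^{-i}\Lambda\cong\nu_2^{-i}\Lambda(w)\otimes(\nu_1^{-i}A)^{\otimes(n-2)},
\]
and $\nu_1^{-i}A$ is a non-zero module.

If (4) holds, then $\Lambda(w)$ is $2$-representation infinite by Theorem \ref{1.3}. Hence $\Lambda$ is $n$-representation infinite, and so $(4)\Rightarrow(3)\Rightarrow(2)$. If (4) fails, then $H^{-1}(G(w))\neq0$ by Lemma \ref{3.2} and Proposition \ref{3.1}. By \eqref{cover}, $H^{-1}(\nu_n^{-i}\Lambda)\neq0$ for some $i$. Since $-1\notin n\mathbb Z$, condition (2) fails. Finally, (1) and (2) are equivalent by Lemma \ref{2.2}.
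\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
For (1), take $s=t=1$. Then $\Lambda_{s,t}$ is $n$-hereditary if and only if $S$ is empty, and this is an undecidable property of $T$.

For (2), fix $T$ such that $S$ is not recursive, and take $t=2$ and $s=2^{-M}$. Then $\Lambda_{s,t}$ is $n$-hereditary if and only if $M\notin S$.

For (3), take a machine $T$ which always halts, and put $s=t$. Condition (4) of Theorem \ref{1.1} becomes $t^{M+1}\neq1$ for all $M\geq0$. Over $\mathbb C$ it defines an infinite subset of the line with infinite complement, which is not constructible.
\end{proof}

By Theorem \ref{1.3}, the same arguments show that it is undecidable whether the Jacobian algebra of a cubic potential is $3$-Calabi-Yau, or whether it is Artin-Schelter regular of dimension three. The case of finite type is different.

\begin{proposition}\label{4.4}
Over a computable field, there is an algorithm which decides whether a given algebra of global dimension at most $n$ is $n$-representation finite.
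\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is connected. Let $\Phi$ be the automorphism of $K_0(\modd\Lambda)$ induced by $\nu_n^{-1}$. It is decidable whether $\Phi$ has finite order.

Suppose that $\Lambda$ is $n$-representation finite. Consider the classes $\pm[X]$, where $X$ is an indecomposable summand of some $\tau_n^{-i}\Lambda$. They form a finite spanning set, and by \eqref{split} this set is permuted by $\Phi$. So $\Phi$ has finite order.

Suppose that $\Lambda$ is $n$-representation infinite. The modules $\nu_n^{-i}\Lambda$ have no self-extensions. They are pairwise non-isomorphic, because $\Hom(\nu_n^{-i}\Lambda,\Lambda)=0$ for $i>0$ by \eqref{serre}. In each dimension there are only finitely many modules without self-extensions, since over $\bar k$ their orbits in the module variety are open. So $\Phi$ has infinite order.

The algorithm answers no if $\Phi$ has infinite order. Otherwise it computes $\tau_n^{-i}\Lambda$ for $i=0,1,\ldots$. It answers no as soon as condition (3) of Lemma \ref{2.2} fails, and yes as soon as $\tau_n^{-i}\Lambda=0$. Since $\Lambda$ is not $n$-representation infinite, the dichotomy for $n$-hereditary algebras shows that the algorithm terminates with the correct answer.
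\end{proof}

\section{A non-coherent Calabi-Yau algebra}

In this section we apply Proposition \ref{3.1} directly to
\[
C=k\langle x_1,x_2\rangle\otimes k\langle y_1,y_2\rangle .
\]
Let $V$ and $R$ be the spaces of generators and relations of $C$.

\begin{lemma}\label{5.1}
The algebra $C$ has global dimension two and satisfies {\rm(D)}. If $I$ is the right ideal generated by $x_1-y_1$, $x_2$ and $y_2$, then $\Tor_2^C(C/I,k)$ is infinite dimensional.
\end{lemma}

\begin{proof}
For a free algebra $F$ on two generators, $k$ has projective dimension one and $\Ext^*_F(k,F)$ lies in degree one. The first assertion follows from the K\"unneth formula.

Since $x_1$ and $y_1$ commute, $x_1^a-y_1^a\in I$ for all $a$. Therefore
\[
x_1^ax_2\equiv y_1^ax_2=x_2y_1^a\equiv0\pmod I,
\]
and likewise $y_1^ay_2\in I$. So $I$ contains every monomial which involves $x_2$ or $y_2$. It follows that $C/I$ is a polynomial ring $k[v]$, on which $x_1$ and $y_1$ act as $v$, and $x_2$ and $y_2$ act as zero.

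The group $\Tor_2^C(C/I,k)$ is the kernel of the map
\[
k[v]\otimes R\longrightarrow k[v]\otimes V,\qquad
u\otimes[x_i,y_j]\longmapsto ux_i\otimes y_j-uy_j\otimes x_i .
\]
This kernel contains $k[v]\otimes[x_2,y_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.4}]
Put $w=w_C$, and let $z_{ij}$ be the variable attached to the relation $[x_i,y_j]$. By \eqref{der}, $J(w)$ is the algebra $J$ of the theorem. Lemma \ref{5.1} and Proposition \ref{3.1} show that $J$ is Koszul, $3$-Calabi-Yau and Artin-Schelter regular, that $J$ is a free left $C$-module, and that $\Lambda(w)$ is $2$-representation infinite.

By flatness,
\[
\Tor_1^J(IJ,k)\cong\Tor_2^J(J/IJ,k)\cong\Tor_2^C(C/I,k),
\]
and this space is infinite dimensional. So the graded right ideal $IJ$ has three generators but is not finitely presented. Reversal of words defines an anti-automorphism of $J$, so $J$ is not graded left coherent either.

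Let $\Pi$ be the preprojective algebra of $\Lambda(w)$. By \eqref{cover}, graded $\Pi$-modules and graded $J$-modules are both the modules over the category whose objects are the integers and whose morphisms from $a$ to $b$ are the elements of $J_{b-a}$. The finitely generated projective objects correspond to each other. Hence $\Pi$ is not graded coherent on either side.
\end{proof}

\begin{remark}
Let $\Lambda=\Lambda(w)$ be the algebra just constructed. The subcategory $\mathcal M_\Lambda$ satisfies the $2\mathbb Z$ condition. However, by \cite[Proposition 4.38]{HIO}, the preprojective subcategory $\add\{\tau_2^{-i}\Lambda\mid i\geq0\}$ is not covariantly finite in $\modd\Lambda$. For hereditary algebras this cannot happen. The algebra $J$ has exponential growth, so the example says nothing about regular algebras of finite Gelfand-Kirillov dimension.
\end{remark}

\begin{thebibliography}{99}

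\bibitem{A1} D. Anick, Non-commutative graded algebras and their Hilbert series, J. Algebra 78 (1982), 120--140.

\bibitem{A2} D. Anick, Diophantine equations, Hilbert series, and undecidable spaces, Ann. of Math. 122 (1985), 87--112.

\bibitem{B} G. M. Bergman, The diamond lemma for ring theory, Adv. Math. 29 (1978), 178--218.

\bibitem{EN} R. Ebrahimi and A. Nasr-Isfahani, $n\mathbb Z$-abelian and $n\mathbb Z$-exact categories, arXiv preprint, 2022.

\bibitem{G} V. G\'elinas, Contributions to the stable derived categories of Gorenstein rings, arXiv:2610.32074.

\bibitem{Gi} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

\bibitem{HIO} M. Herschend, O. Iyama and S. Oppermann, $n$-representation infinite algebras, Adv. Math. 252 (2014), 292--342.

\bibitem{I1} O. Iyama, Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories, Adv. Math. 210 (2007), 22--50.

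\bibitem{I2} O. Iyama, Auslander correspondence, Adv. Math. 210 (2007), 51--82.

\bibitem{I3} O. Iyama, Cluster tilting for higher Auslander algebras, Adv. Math. 226 (2011), 1--61.

\bibitem{J} G. Jasso, $n$-abelian and $n$-exact categories, Math. Z. 283 (2016), 703--759.

\bibitem{K} B. Keller, Deformed Calabi-Yau completions, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011), 125--180.

\bibitem{Kv} S. Kvamme, Higher extension closure and $d$-exact categories, arXiv:2502.21064.

\bibitem{MSS} M. Mastroeni, H. Schenck and M. Stillman, Quadratic Gorenstein rings and the Koszul property I, Trans. Amer. Math. Soc. 374 (2021), 1077--1093.

\bibitem{M} H. Minamoto, Ampleness of two-sided tilting complexes, Int. Math. Res. Not. IMRN (2012), 67--101.

\bibitem{R} J.-E. Roos, Good and bad Koszul algebras and their Hochschild homology connection, J. Pure Appl. Algebra 201 (2005), 295--327.

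\end{thebibliography}

\end{document}
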